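\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\CAT}{\operatorname{CAT}}

\begin{document}

\title{A Gap Theorem for Gromov Hyperbolic Spaces\\ and $\CAT(-1)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a geodesic Gromov hyperbolic space of asymptotic upper curvature $-1$.
We show that the set of $\la$ for which $\la X$ embeds rough isometrically into a
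$\CAT(-1)$-space is empty, or is an interval $(0,a)$ or $(0,a]$ with
$\frac12\le a\le 1$, and that each of these sets occurs.
\end{abstract}

\section{Introduction}

One way to compare a Gromov hyperbolic space $X$ with $\CAT(-1)$-spaces is to ask
how it must be rescaled in order to fit into one of them. Write $\la X$ for $X$
with all distances multiplied by $\la$. A {\em rough isometric embedding} is a map
which changes distances by a bounded additive amount. It is a {\em rough isometry}
if the whole target lies within bounded distance of the image. Put
\begin{align*}
\La(X)&=\{\la>0:\ \la X \mbox{ embeds rough isometrically into a $\CAT(-1)$-space}\},\\
\La^*(X)&=\{\la>0:\ \la X \mbox{ is rough isometric to a $\CAT(-1)$-space}\}.
\end{align*}
Both sets are closed under decreasing $\la$, and
$\La^*(X)\subset\La(X)\subset(0,s_0]$, where $-s_0^2=K_u(X)$ is the asymptotic upper
curvature of Bonk and Foertsch \cite{BF} (see Section \ref{subsec:hyp}). If $s_0$ is
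finite, one can normalize $X$ by $K_u(X)=-1$.

Consider a normalized geodesic visual space $X$. If its boundary is doubling, then
$\La^*(X)\supset(0,1)$ by the work of Bonk and Schramm \cite{BS}. By the snowflake
embeddings of Naor and Silberman \cite{NS}, finite Nagata dimension suffices for this.
On the other hand, Foertsch and Schroeder \cite[Theorem 1.5]{FS} used the Ptolemy
inequality to construct a space with $\La^*(X)=(0,\frac12]$. They asked whether an
admissible $\la$ always exists, what the supremum $\la_0$ of these $\la$ is, and
whether it is attained. They also raised the problem of finding obstructions for
$\la\le\frac12$, where the Ptolemy inequality gives no information. Later Eskenazis,
Mendel and Naor \cite{EMN} proved that $\ell^p$, $p>2$, has no coarse embedding into a
$\CAT(0)$-space, and from this one easily obtains a space with $\La(X)=\emptyset$.

Our first result says that no supremum strictly between $0$ and $\frac12$ is
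possible. It needs no assumption on dimension, properness or visuality. Recall that
$\Phi$ is a {\em coarse embedding} if $|\Phi(x)\Phi(y)|$ lies between two
nondecreasing unbounded functions of $|xy|$.

\begin{Thm}\label{thm:gap}
Let $X$ be a geodesic Gromov hyperbolic space, and let
$s_0=\sqrt{-K_u(X)}\in(0,\infty]$. The following are equivalent.
\begin{enumerate}
\item[(1)] $X$ embeds coarsely into some $\CAT(0)$-space.
\item[(2)] $\La(X)$ is not empty.
\item[(3)] $\La(X)$ contains every positive $\la<s_0/2$.
\end{enumerate}
If $X$ embeds coarsely into a Hilbert space, then for every positive $\la<s_0/2$ the
space $\la X$ is rough isometric to a closed convex subset of a real hyperbolic
space, possibly of infinite dimension. In particular $\la\in\La^*(X)$.
\end{Thm}

There is no further restriction on $\La(X)$, so that we obtain the complete list.

\begin{Thm}\label{thm:main}
Let $X$ be a geodesic Gromov hyperbolic space with $K_u(X)=-1$. Then $\La(X)$ is one
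of the sets
$$\emptyset,\qquad (0,a),\qquad (0,a],\qquad\mbox{where } \tfrac12\le a\le1 .$$
Conversely, for every set $I$ in this list there is a proper geodesic visual Gromov
hyperbolic space $X$ with $K_u(X)=-1$ and $\La(X)=\La^*(X)=I$, for which moreover
$e^{-(.|.)_o}$ is bi-Lipschitz to a metric on $\di X$.
\end{Thm}

\begin{Rem}
In \cite{FS} one passes from an embedding to a rough isometry by taking the convex
hull of the image. We use this step only in real hyperbolic spaces (Lemma
\ref{lem:hull}), because without a lower curvature bound convex hulls can be very
large, see \cite{An}. We do not know whether $\La(X)=\La^*(X)$ for every geodesic
$X$. Thus the gap is proved for $\La$ in general, and for $\La^*$ when $X$ embeds
coarsely into a Hilbert space. The examples are valid for both notions.
\end{Rem}

For visual spaces these questions can be read off from the boundary. Call $f$ a
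{\em $\theta$-snowflake map} if $|f(z)f(z')|$ is comparable to $|zz'|^\theta$ up to a
constant factor. The supremum of $\La(X)$ then has the following description.

\begin{Pro}\label{pro:sup}
Let $X$ be a visual Gromov hyperbolic space. Then $\sup\La(X)$ is the supremum of all
$\theta$ for which $(\di X,e^{-(.|.)_o})$ admits a $\theta$-snowflake map into a
$\CAT(0)$-space. Here $\sup\emptyset=0$.
\end{Pro}

The examples with $a>\frac12$ in Theorem \ref{thm:main} are variations of the one in
\cite{FS}. The difficult case is $I=(0,\frac12)$, which shows that the strict
inequality in Theorem \ref{thm:gap} is necessary. It comes from the next result.

\begin{Thm}\label{thm:endpoint}
There is a countable metric space $(M,d)$ which admits a $\theta$-snowflake map into
a Hilbert space for every $0<\theta<\frac12$, but no $\frac12$-snowflake map into the
boundary of a $\CAT(-1)$-space with a Bourdon or Hamenst\"adt metric, and none into a
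$\CAT(0)$-space.
\end{Thm}

The square root of every metric satisfies the Ptolemy inequality
\cite[Proposition 1.8]{FS}, so that inequality alone cannot prove this. For Banach
spaces and a Hilbert target, the passage from $\theta<\frac12$ to $\theta=\frac12$ is
closely related to a problem of Kwapie\'n, see \cite{AKR}. Our space is far from
being scale invariant, and we make no claim about that problem.

\smallskip

The paper is organized as follows. Section \ref{sec:prelim} collects the tools and
contains the proof of Proposition \ref{pro:sup}. In Section \ref{sec:gap} we prove
Theorem \ref{thm:gap}. A coarse embedding of $X$ gives, at each scale of the visual
geometry, a $\frac12$-H\"older map on a net. We extend these maps by a theorem of
Mendel and Naor \cite{MN} and sum over the scales as in Assouad's theorem \cite{As}.
Restriction to a net followed by H\"older extension was used for normed spaces and
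Hilbert targets by Johnson and Randrianarivony \cite{JR}, and also in \cite{AKR}.

In Section \ref{sec:endpoint} we prove Theorem \ref{thm:endpoint}. As the scale
grows, $M$ looks alternately like a Hamming cube and like the product of two Hamming
cubes with the maximum metric. From a $\frac12$-snowflake map we extract a limit on
such a product which is extremal on the first factor. A rigidity statement for ideal
cubes then forces the second factor to collapse. Section \ref{sec:examples} contains
the examples and completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$ with a constant $C$ that does not depend on the
points and scales involved, and $A\asymp B$ if $A\lesssim B\lesssim A$. All
$\CAT(\kappa)$-spaces are complete. The {\em $\ell^2$-product} of pointed spaces
$(H_k,o_k)$ consists of the sequences $(p_k)$ with $\sum|o_kp_k|^2<\infty$, with the
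metric $(\sum|p_kp'_k|^2)^{1/2}$. It is $\CAT(0)$ if all factors are.

\subsection{Quasi-metrics and metrics}

The first lemma is a form of the metrization result in \cite{BF}. We include a proof,
since we apply it to the space itself and not to its boundary.

\begin{Lem}\label{lem:chain}
Let $\sigma:Z\times Z\to[0,\infty)$ be symmetric and vanish exactly on the diagonal.
Suppose that for some $C$ and some $0<\alpha<1$ every chain $z_0,\dots,z_n$ satisfies
$\sigma(z_0,z_n)\le Cn^\alpha\max_i\sigma(z_{i-1},z_i)$.
Then there is a metric $d\asymp\sigma$ on $Z$.
\end{Lem}

\begin{proof}
Choose an integer $m\ge2$ with $C(2m)^\alpha\le m$. We show by induction on $n$ that
$\sigma(z_0,z_n)\le mS$, where $S=\sum_i\sigma(z_{i-1},z_i)$. Assume $n\ge2$ and
$S>0$. Represent the steps by consecutive half-open intervals filling $(0,S]$, and
mark those which contain one of the points $jS/m$, $0<j<m$. The unmarked steps form
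at most $m$ subchains, each with fewer than $n$ steps and with sum at most $S/m$. By
induction each subchain can be replaced by a single step of size at most $S$. This
leaves at most $2m$ steps of size at most $S$, whence
$\sigma(z_0,z_n)\le C(2m)^\alpha S\le mS$. Now let $d$ be the infimum of $S$ over all
chains with given endpoints.
\end{proof}

Call a kernel {\em Hilbertian} if it has the form $\|g(z)-g(z')\|^2$ for a map $g$
into a Hilbert space. Every $L^1$-distance is Hilbertian, and so is every convergent
sum of Hilbertian kernels. By Schoenberg \cite{Sch}, if $\kappa$ is Hilbertian, then
so are $1-e^{-\kappa}$ and $\kappa^\theta$ for $0<\theta\le1$.

\subsection{Gromov hyperbolic spaces}\label{subsec:hyp}

Let $(x|y)_o=\frac12(|ox|+|oy|-|xy|)$. Hyperbolicity means that
$(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$ for some $\delta$ and all points. A
hyperbolic space is {\em visual} if $|ox|-\sup_{y\in\di X}(x|y)_o$ is bounded in $x$.
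Following \cite{BF} we put $K_u(X)=-s_0^2$, where $s_0$ is the supremum of all $s>0$
for which there is a constant $c$ with
\begin{equation}\label{eq:ac}
(x_0|x_n)_o\ \ge\ \min_i\,(x_{i-1}|x_i)_o-\frac1s\log n-c
\end{equation}
for all chains $x_0,\dots,x_n$ in $X$. Hyperbolic spaces satisfy (\ref{eq:ac}) for
some $s>0$, and $\CAT(-1)$-spaces satisfy it for $s=1$, see \cite{BF}. This gives
$\La(X)\subset(0,s_0]$. We use three known facts about the quasi-metric
$e^{-(.|.)_o}$ on $\di X$. For a $\CAT(-1)$-space it is a metric, the {\em Bourdon
metric}.

\begin{itemize}
\item[(H1)] If $X$ is visual, then $s_0$ is the supremum of all $s$ for which
$e^{-s(.|.)_o}$ is bi-Lipschitz to a metric on $\di X$ \cite[Theorem 1.5]{BF}.
\item[(H2)] For every compact metric space $(Z,d)$ with at least two points there is
a proper geodesic visual hyperbolic space $X$ with $\di X=Z$ and
$e^{-(.|.)_o}\asymp d$. One takes a rescaled truncated hyperbolic approximation
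\cite[Chapter 6]{BuS}.
\item[(H3)] Let $X$ be visual and let $W$ be $\CAT(-1)$. Then $\la X$ embeds rough
isometrically into $W$ if and only if there is a $\la$-snowflake map from $\di X$ to
$\di W$ with a Bourdon metric, see \cite{BS} and \cite[Chapter 7]{BuS}.
\end{itemize}

\subsection{$\CAT(-1)$-spaces}

Let $W$ be a $\CAT(-1)$-space, let $b$ be a Busemann function of a point
$\om\in\di W$, and put $Y=\di W\setminus\{\om\}$. For $y\in Y$ and $h>0$ let $y(h)$
be the point of the geodesic $y\om$ at which $b=-\log h$. The {\em Hamenst\"adt
metric} on $Y$ is
$$|yy'|=\lim_{h\to0}h\,e^{|y(h)y'(h)|/2}.$$
For all $h,h'>0$ we have
\begin{equation}\label{eq:height}
|yy'|^2\ \le\ 2hh'\cosh|y(h)y'(h')|\ \le\ |yy'|^2+h^2+h'^2 .
\end{equation}
The left inequality follows from the triangle inequality. For the right one, compare
the triangle $y(t),y'(t),\om$ with the triangle $(0,t),(a_t,t),\infty$ in the upper
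half plane, where $a_t=2t\sinh(\frac12|y(t)y'(t)|)$, and note that $a_t\to|yy'|$ as
$t\to0$.

A metric on a set is called a {\em boundary metric} if the resulting space is
isometric to a subset of some such $Y$. Positive multiples of boundary metrics are
boundary metrics (add a constant to $b$), and so are Bourdon metrics (attach a ray at
the basepoint). Conversely, if $b(o)=0$ and $\rho_o$ is the Bourdon metric, then
$|yy'|=\rho_o(y,y')/(\rho_o(y,\om)\rho_o(y',\om))$. Hence the two metrics are
bi-Lipschitz on bounded subsets of $Y$. We need the following result.

\begin{Thm}[{\cite[Theorem 1.1]{FS}}]\label{thm:ptolemy}
Any $y_1,\dots,y_4\in Y$ satisfy
$$|y_1y_3||y_2y_4|\le|y_1y_2||y_3y_4|+|y_2y_3||y_4y_1| .$$
If the points are distinct and equality holds, then their convex hull is isometric to
an ideal quadrilateral of $\Hy^2$ with diagonals $y_1y_3$ and $y_2y_4$.
\end{Thm}

\begin{Lem}\label{lem:limit}
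Let $Z_1\subset Z_2\subset\dots$ be sets with union $Z$, and let $f_i:Z_i\to Y_i$ be
maps into boundaries with Hamenst\"adt metrics. If $|f_i(z)f_i(z')|$ converges
pointwise to a metric $\rho$ on $Z$, then $\rho$ is a boundary metric.
\end{Lem}

\begin{proof}
Fix $z_0\in Z$, and take an ultralimit of the corresponding $\CAT(-1)$-spaces with
the basepoints $f_i(z_0)(1)$. It is $\CAT(-1)$. By (\ref{eq:height}) the points
$f_i(z)(h)$ define points $z(h)$ of the ultralimit. For each $z$ these form a
geodesic line, and they satisfy (\ref{eq:height}) with $\rho(z,z')$ in place of
$|yy'|$. Letting $h=h'\to\infty$ gives $|z(h)z'(h)|\to0$. So the lines have a common
end, with a Busemann function equal to $-\log h$ at every $z(h)$. Letting $h=h'\to0$
shows that the Hamenst\"adt metric on the other ends is $\rho$.
\end{proof}

By rescaling and a diagonal argument we conclude: if the finite subsets of a
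countable metric space embed into boundaries with uniformly bounded distortion, then
its metric is bi-Lipschitz to a boundary metric.

For a $\CAT(0)$-space $H$ define the {\em upper half space} $U(H)=H\times(0,\infty)$
by
\begin{equation}\label{eq:half}
2hh'\cosh|(p,h)(p',h')|=|pp'|^2+h^2+h'^2 .
\end{equation}
For a Hilbert space $H$ this is real hyperbolic space. The next lemma is a special
case of the results on warped products in \cite{AB}.

\begin{Lem}\label{lem:half}
$U(H)$ is $\CAT(-1)$, and the metric of $H$ is a boundary metric.
\end{Lem}

\begin{proof}
Given three points $(p_i,h_i)$, take a comparison triangle $\bar p_1\bar p_2\bar p_3$
in $\R^2$. The points $(\bar p_i,h_i)\in\Hy^3$ have the same distances as the given
ones. The strips $p_1p_2\times(0,\infty)$ and $\bar p_1\bar p_2\times(0,\infty)$ are
isometric, which provides a geodesic between the first two points. For a point
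$(p,h)$ on it we have $|pp_3|\le|\bar p\bar p_3|$, and by (\ref{eq:half}) this is the
$\CAT(-1)$-inequality. Completeness is clear from (\ref{eq:half}). The vertical lines
have a common upper end with Busemann function $-\log h$, and their lower ends have
the Hamenst\"adt distances $|pp'|$.
\end{proof}

\begin{Lem}\label{lem:snow}
For $0<\theta<1$ every $Y$ as above admits a $\theta$-snowflake map into a
$\CAT(0)$-space.
\end{Lem}

\begin{proof}
Let $r=|yy'|>0$ and $l_h=|y(h)y'(h)|$. By (\ref{eq:height}) we have
$l_h\le2\log(1+r/h)$ for all $h$, and $l_h\ge1$ for $h\le r/2$. Hence
$\sum_{h\in2^\Z}h^{2\theta}l_h^2\asymp r^{2\theta}$. Thus
$y\mapsto(y(h))_{h\in2^\Z}$ is a $\theta$-snowflake map into the $\ell^2$-product of
the spaces $h^\theta W$, based at the image of some point of $Y$.
\end{proof}

Proposition \ref{pro:sup} follows at once from (H3) and Lemmas \ref{lem:half} and
\ref{lem:snow}. The last lemma is known in finite dimensions, see \cite{BS}.

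\begin{Lem}\label{lem:hull}
A rough isometric embedding $F$ of a geodesic space $X$ into a real hyperbolic space
of any dimension is a rough isometry to the closed convex hull of $F(X)$.
\end{Lem}

\begin{proof}
Use the hyperboloid model with $\langle p,p'\rangle=\cosh|pp'|$. A point of the
convex hull is a finite sum $p=\sum t_ip_i$ with $t_i>0$ and $p_i=F(x_i)$. Since
$$\sum_{i,j}t_it_j\langle p_i,p_j\rangle=1=
\sum_{i,j}t_it_j\langle p_i,p\rangle\langle p_j,p\rangle ,$$
there are $i,j$ with $\cosh|p_ip_j|\ge\cosh|p_ip|\cosh|p_jp|$. Then
$(p_i|p_j)_p\le\log2$. So $p$ is uniformly close to the segment $p_ip_j$, which by
stability of geodesics is uniformly close to the image of a geodesic $x_ix_j$.
\end{proof}

\section{The Embedding Theorem}\label{sec:gap}

The exponent $\frac12$ enters through the following theorem. For Hilbert targets it
is due to Minty \cite{Mi}.

\begin{Thm}[{\cite[Section 1.5]{MN}}]\label{thm:ext}
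There is a universal constant $C$ with the following property. Let $(Z,d)$ be a
metric space, $N\subset Z$, and let $H$ be a $\CAT(0)$-space. Every map $g:N\to H$
with $|g(z)g(z')|\le L\,d(z,z')^{1/2}$ extends to a map $Z\to H$ which satisfies the
same inequality with $CL$ in place of $L$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Let $\Phi:X\to H$ be a
coarse embedding into a $\CAT(0)$-space. Since $X$ is geodesic,
$|\Phi(x)\Phi(y)|\lesssim1+|xy|$. Fix $o\in X$ and numbers $0<2\la<s<s'<s_0$.

Put $\sigma(x,y)=e^{-s(x|y)_o}$ for $x\ne y$, and $\sigma(x,x)=0$. Inequality
(\ref{eq:ac}) for $s'$ shows that Lemma \ref{lem:chain} applies with $\alpha=s/s'$.
So there is a metric $d\asymp\sigma$ on the set $X$.

For every $x$ choose a geodesic $ox$. For an integer $k\ge0$ let $x_k$ be its point
at distance $\min\{k,|ox|\}$ from $o$. In what follows $x\ne y$ and $m=(x|y)_o$.
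Since $(x_k|x)_o=|ox_k|$ and $m\le|ox|,|oy|$, hyperbolicity and the triangle
inequality give
$$\min\{k,m\}-2\delta\ \le\ (x_k|y_k)_o\ \le\ m .$$
Therefore $|x_ky_k|\le2(k-m)^++4\delta$, and we obtain
\begin{align}
|\Phi(x_k)\Phi(y_k)|&\lesssim1+(k-m)^+ &&\mbox{for all } k,\label{eq:up}\\
|x_ky_k|&\ge k-m &&\mbox{if } m\le k\le|ox|.\label{eq:low}
\end{align}

Let $N_k$ be a maximal $e^{-sk}$-separated subset of $(X,d)$. For distinct
$x,y\in N_k$ we have $1\le e^{sk}d(x,y)\asymp e^{s(k-m)}$, so the right side of
(\ref{eq:up}) is $\lesssim(e^{sk}d(x,y))^{1/2}$. By Theorem \ref{thm:ext} there is a
map $g_k:X\to H$ with $g_k(x)=\Phi(x_k)$ for $x\in N_k$ and
\begin{equation}\label{eq:hoelder}
|g_k(x)g_k(y)|^2\lesssim e^{sk}d(x,y)\asymp e^{s(k-m)}
\end{equation}
for all distinct $x,y\in X$. Each $x\notin N_k$ has a point $x'\in N_k$ with
$d(x,x')<e^{-sk}$, and then $k-(x|x')_o$ is bounded above by a constant. Applying
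(\ref{eq:up}) and (\ref{eq:hoelder}) to $x,x'$ gives a constant $C_1$ with
\begin{equation}\label{eq:close}
|g_k(x)\Phi(x_k)|\le C_1\qquad\mbox{for all $x$ and $k$.}
\end{equation}

Use (\ref{eq:hoelder}) for $k\le m$, and (\ref{eq:up}) together with
(\ref{eq:close}) for $k>m$. Since $s>2\la$, this yields
\begin{align*}
\sum_{k\ge0}e^{-2\la k}|g_k(x)g_k(y)|^2
&\lesssim\sum_{k\le m}e^{-2\la k}e^{s(k-m)}+\sum_{k>m}e^{-2\la k}(1+k-m)^2\\
&\lesssim e^{-2\la m}.
\end{align*}
Thus $f=(g_k)_k$ maps $X$ into the $\ell^2$-product $H'$ of the spaces
$(e^{-\la k}H,g_k(o))$, and $|f(x)f(y)|\lesssim e^{-\la m}$.

Put $h_x=e^{-\la|ox|}$. We claim that
\begin{equation}\label{eq:claim}
|f(x)f(y)|^2+h_x^2+h_y^2\asymp e^{-2\la m}.
\end{equation}
The upper bound holds since $m\le|ox|,|oy|$. For the lower bound choose $R\ge0$ such
that $\Phi$ maps points at distance at least $R$ to points at distance at least
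$2C_1+1$, and let $k=\lceil m+R\rceil$. If $k\le|ox|$, then (\ref{eq:low}) and
(\ref{eq:close}) give $|g_k(x)g_k(y)|\ge1$, so $|f(x)f(y)|\ge e^{-\la k}$. If
$k>|ox|$, then $h_x\ge e^{-\la k}$. This proves (\ref{eq:claim}).

Define $F:X\to U(H')$ by $F(x)=(f(x),h_x)$. By (\ref{eq:half}) and (\ref{eq:claim}),
$$\cosh|F(x)F(y)|\asymp e^{\la(|ox|+|oy|-2m)}=e^{\la|xy|}.$$
Hence $F$ is a rough isometric embedding of $\la X$ into a $\CAT(-1)$-space, which
proves (3). If $H$ is a Hilbert space, then so is $H'$, and the last assertion
follows from Lemma \ref{lem:hull}.
\end{proof}

\section{Proof of Theorem \ref{thm:endpoint}}\label{sec:endpoint}

\subsection{Cubes in the boundary of a $\CAT(-1)$-space}

Let $W$, $b$ and $Y$ be as above. For $y\in Y$ consider the Busemann function
$b_y(w)=\lim_{t\to0}(|w\,y(t)|+\log t)$. Then
\begin{equation}\label{eq:bus}
b_y+b_{y'}\ge2\log|yy'|,\qquad\mbox{with equality exactly on the geodesic } yy',
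\end{equation}
because the difference of the two sides at a point $w$ is $2(y|y')_w$.

Let $n\ge2$ and $V=\{0,n^{-1/2}\}^n\subset\R^n$. We regard $V$ as a set of ideal
points of $\Hy^{n+1}=U(\R^n)$. Its convex hull $Q$ lies on the hemisphere over the
circumscribed ball of $V$. We identify $Q$ by vertical projection with the solid
Euclidean cube without its vertices. This is the Klein model, so geodesics become
straight segments. The height $h(x)$ of the point $x\in Q$ is given by
\begin{equation}\label{eq:hx}
h(x)^2=\sum_ix_i(n^{-1/2}-x_i).
\end{equation}
We write $|xx'|$ for hyperbolic distances and $|x-x'|$ for Euclidean ones.

Suppose we are given points $y_v\in Y$, $v\in V$, with $|y_vy_{v'}|=|v-v'|$. By
(\ref{eq:height}) the map $(v,h)\mapsto y_v(h)$ is $1$-Lipschitz. Lang and Schroeder
\cite[Theorem A]{LS} proved that a $1$-Lipschitz map from a subset of $\Hy^{n+1}$
into a $\CAT(-1)$-space extends to a $1$-Lipschitz map on $\Hy^{n+1}$. Let
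$F:\Hy^{n+1}\to W$ be such an extension.

By (\ref{eq:half}) and (\ref{eq:hx}), the function $x\mapsto h(x)\cosh|px|$ is affine
on $Q$ for every $p\in\Hy^{n+1}$. Triangle comparison therefore gives the following,
where convexity is meant in the Euclidean sense.
\begin{itemize}
\item[(C)] If $F$ is isometric on a convex set $\Omega\subset Q$ and $w\in W$, then
$x\mapsto h(x)\cosh|wF(x)|$ is convex on $\Omega$.
\end{itemize}

\begin{Lem}\label{lem:cube}
$F$ is isometric on $Q$.
\end{Lem}

\begin{proof}
Since $F$ is $1$-Lipschitz, $b_{y_v}\circ F\le b_v$. By (\ref{eq:bus}), applied in
both spaces, $F$ maps a point $x$ of the geodesic $vv'$ to the unique point of
$y_vy_{v'}$ at which $b_{y_v}$ has the value $b_v(x)$.

Let $v_1,\dots,v_4\in V$ be the vertices of a Euclidean rectangle, and let
$\Omega\subset Q$ be their convex hull. We have equality in the Ptolemy inequality.
By Theorem \ref{thm:ptolemy} the points $y_{v_i}$ span an ideal hyperbolic
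quadrilateral. It has the same cross ratios as $\Omega$, so there is an isometric map
$J:\Omega\to W$ taking $v_i$ to $y_{v_i}$. Then $b_{y_{v_i}}\circ J=b_{v_i}+c_i$ with
constants $c_i$. By (\ref{eq:bus}) we have $c_i+c_j=0$ for all $i\ne j$, so all $c_i$
vanish. Hence $F=J$ on the sides of $\Omega$. Every point of $\Omega$ lies on a
segment with endpoints on the sides. As $F$ is $1$-Lipschitz and geodesics in $W$ are
unique, $F=J$ on $\Omega$.

Call a pair of points of $Q$ {\em tight} if $F$ preserves its distance. Suppose that
$F$ is isometric on a convex set $\Omega\subset Q$, and let $p\in Q$. By (C) the
function
$$x\mapsto h(x)\big(\cosh|F(p)F(x)|-\cosh|px|\big)$$
is convex on $\Omega$, and it is nonpositive. Consequently:
\begin{itemize}
\item[$(*)$] if $p,x$ is tight for one relative interior point $x$ of $\Omega$, then
it is tight for all $x\in\Omega$.
\end{itemize}

We show by induction on the dimension that $F$ is isometric on every face $G$ of $Q$.
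Dimension two was treated above. Let $\dim G\ge3$, and let $P,P'$ be opposite facets
of $G$. Their centers lie in the rectangle spanned by a long diagonal of $P$ and its
translate in $P'$, so they form a tight pair. Applying $(*)$ first to $P$ and then to
$P'$, we see that all pairs in $P\times P'$ are tight. A relative interior point $p$
of $G$ lies on a segment from a relative interior point $x$ of $P$ to a point of
$P'$. So $p,x$ is tight, and by $(*)$ the point $p$ is tight with every point of $P$.
This holds for every facet $P$. Thus $F$ is isometric on all segments from $p$ to the
facets of $G$, and by continuity it is isometric on $G$.
\end{proof}

The next lemma says that a point which is about as close to the cube as the vertex
$y_0$ is must lie on almost the same geodesic to $\om$. For $0<\tau<1$ put
$$h_\tau=\sqrt{\tau(1-\tau)},\qquad \ep(\tau)=2\operatorname{arcosh}\frac1{1-\tau}.$$
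Note that $\ep(\tau)\to0$ as $\tau\to0$.

\begin{Lem}\label{lem:twin}
Let $n\ge\tau^{-3}$, and let $z\in Y$ satisfy $|zy_v|^2\le\max\{\tau,|v|^2\}$ for all
$v\in V$. Then $|z(h_\tau)\,y_0(h_\tau)|\le\ep(\tau)$.
\end{Lem}

\begin{proof}
By (C) and Lemma \ref{lem:cube} the function
$$\Theta(x)=h(x)\,e^{b_z(F(x))}=\lim_{t\to0}\,2t\,h(x)\cosh|z(t)F(x)|$$
is convex on $Q$. From (\ref{eq:height}) we get
$h\,e^{b_z(y_v(h))}\le|zy_v|^2+h^2$. The distance from $F(x)$ to $y_v(h(x))$ is at
most $|x-v|/h(x)$, which by (\ref{eq:hx}) tends to $0$ as $x\to v$ in $Q$. Hence
$$\limsup_{x\to v}\Theta(x)\le|zy_v|^2 .$$

Let $v\in V$ be a random vertex whose coordinates are independent and nonzero with
probability $\tau$, and let $p=\E v\in Q$. Then $h(p)=h_\tau$, and $|v|^2$ has mean
$\tau$ and variance at most $\tau/n\le\tau^4$. Apply Jensen's inequality to the
random point $p+t(v-p)$ and let $t\uparrow1$. This gives
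$$\Theta(p)\le\E\max\{\tau,|v|^2\}\le\tau+\tau^2 .$$
For $w=F(p)$ this means $e^{b_z(w)}/h_\tau\le(1+\tau)/(1-\tau)$. Since $F$ is
$1$-Lipschitz and maps $(0,t)$ to $y_0(t)$, we also have $b(w)\le-\log h_\tau$.

Comparison at the midpoint of a segment of the geodesic $z\om$ gives
$$2\cosh t\,\cosh|w\,z(h_\tau)|\le\cosh|w\,z(h_\tau e^t)|+\cosh|w\,z(h_\tau e^{-t})| .$$
Dividing by $\cosh t$ and letting $t\to\infty$ we obtain
$$2\cosh|w\,z(h_\tau)|\le h_\tau e^{b(w)}+\frac{e^{b_z(w)}}{h_\tau}\le\frac2{1-\tau}.$$
Thus $|w\,z(h_\tau)|\le\frac12\ep(\tau)$. The point $w$ does not depend on $z$, and
$y_0$ also satisfies the hypothesis on $z$. The lemma follows.
\end{proof}

Let $M$ be the set of all finite unions of dyadic intervals
$[i2^{-l},(i+1)2^{-l})\subset[0,\infty)$. It is a countable abelian group under
symmetric difference, which we write as $+$. Let $M_1$ be the subgroup of sets
contained in $[0,1)$. We denote Lebesgue measure by $\mu$, and for pairs we put
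$\mu(A,B)=\max\{\mu(A),\mu(B)\}$.

\begin{Pro}\label{pro:collapse}
Let $\rho$ be a boundary metric on $M_1\times M_1$ of the form
$\rho(u,u')^2=\phi(u+u')$. Suppose that $\phi(u)\le\mu(u)$ for all $u$ and that
$\phi(A,\emptyset)=\mu(A)$ for all $A$. Then
$$\inf_{B\ne\emptyset}\frac{\phi(\emptyset,B)}{\mu(B)}=0 .$$
\end{Pro}

\begin{proof}
We regard $M_1\times M_1$ as a subset of $Y$. Given $K\in\N$, choose a power of two
$\tau<1/K$ with $K\ep(\tau)\le1$, and let $n=\tau^{-3}$. For $v\in V$ let $A_v$ be
the union of the intervals $[\frac{i-1}n,\frac in)$ with $v_i\ne0$. Then
$\mu(A_v+A_{v'})=|v-v'|^2$. For $0\le j\le K$ put $B_j=[0,j\tau)$ and
$z_j=(\emptyset,B_j)$.

For $1\le j\le K$, Lemma \ref{lem:twin} applies to $y_v=(A_v,B_{j-1})$ and $z=z_j$.
Summing over $j$ gives $|z_0(h_\tau)z_K(h_\tau)|\le1$. By (\ref{eq:height}),
$$\phi(\emptyset,B_K)=|z_0z_K|^2\le2h_\tau^2\cosh1\le4\tau=\frac4K\,\mu(B_K).$$
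Since $K$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The metric on $M$}

\begin{Lem}
There is a homomorphism $T:M\to M\times M$ with $\mu(TE)\le\mu(E)$ for all $E$, such
that every $u\in M\times M$ has a preimage $E$ with $\mu(E)=\mu(u)$.
\end{Lem}

\begin{proof}
Enumerate the nonzero elements of $M\times M$ as $(A_i,B_i)$, $i\in\N$. Choose
disjoint intervals $I_i\in M$ with $I_i\subset[i,\infty)$ and
$\mu(I_i)=\mu(A_i,B_i)$. Choose injections $\alpha_i:A_i\to I_i$ and
$\beta_i:B_i\to I_i$ which are dyadic translations on finitely many dyadic pieces.
Put
$$TE=\sum_i\big(\alpha_i^{-1}(E),\beta_i^{-1}(E)\big).$$
The sum is finite, and $\mu(TE)\le\sum_i\mu(E\cap I_i)\le\mu(E)$. Finally
$TI_i=(A_i,B_i)$.
\end{proof}

Consider the sequence
$$M\stackrel{T}{\longrightarrow}M\times M\stackrel{\mathrm{pr}_1}{\longrightarrow}M
\stackrel{T}{\longrightarrow}M\times M\stackrel{\mathrm{pr}_1}{\longrightarrow}\cdots,$$
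and let $\pi_j$ be the composition of the first $j$ arrows, with
$\pi_0=\mathrm{id}$. Then $\mu(\pi_jE)$ is nonincreasing in $j$. Every $u$ in the
target of $\pi_j$ has a preimage $E$ with $\mu(E)=\mu(u)$, which we call a
{\em minimal lift} of $u$. Put $r_j=2^{j^2}$ and
$$\|E\|=\max_{j\ge0}\,\min\{r_j,\mu(\pi_jE)\},\qquad d(E,E')=\|E+E'\| .$$
This is a translation invariant metric on $M$. It satisfies $\|E\|\le\mu(E)$ and
\begin{equation}\label{eq:kernel}
\|E\|\le r_j\qquad\mbox{whenever }\ \pi_{j+1}E=0 .
\end{equation}

\begin{Lem}\label{lem:hilbert}
For $0<\theta<\frac12$ there is a $\theta$-snowflake map from $(M,d)$ into a Hilbert
space.
\end{Lem}

\begin{proof}
For $t\in2^\Z$ let $j(t)$ be the least $j$ with $r_j\ge t$. Put $\ell_t(E)=\mu(A)$ if
$\pi_{j(t)}E$ is a set $A$, and $\ell_t(E)=\mu(A)+\mu(B)$ if it is a pair $(A,B)$.
Let $\kappa_t(E)=1-e^{-\ell_t(E)/t}$. Since $\ell_t(E+E')$ is an $L^1$-distance, the
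kernel $\kappa_t(E+E')$ is Hilbertian.

From $\min\{t,\mu(\pi_{j(t)}E)\}\le\|E\|$ we get
$\kappa_t(E)\le2\min\{1,\|E\|/t\}$. If $\|E\|\ge t$, then $\mu(\pi_jE)\ge t$ for some
$j\ge j(t)$. Hence $\ell_t(E)\ge t$ and $\kappa_t(E)\ge\frac12$. As $0<2\theta<1$, it
follows that $\sum_{t\in2^\Z}t^{2\theta}\kappa_t(E)\asymp\|E\|^{2\theta}$.
\end{proof}

\subsection{The exponent $\frac12$}

Bourdon metrics and the metrics of $\CAT(0)$-spaces are boundary metrics. So it
remains to exclude a boundary metric $\rho$ on $M$ with
\begin{equation}\label{eq:assume}
d\le\rho^2\le Dd
\end{equation}
for some constant $D$. The first step is the argument of Gromov and Milman \cite{GM}
which obtains fixed points from concentration of measure, compare also \cite{Gl}.

\begin{Lem}\label{lem:invariant}
If some boundary metric satisfies (\ref{eq:assume}), then a translation invariant one
does.
\end{Lem}

\begin{proof}
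Let $G_n\subset M$ be generated by the $8^n$ dyadic intervals of length $4^{-n}$ in
$[0,2^n)$, and let $w\in G_n$ be uniformly distributed. Let $S\subset G_n$ have
probability at least $\frac12$. The function $w\mapsto\min_{w'\in S}\mu(w+w')$
changes by at most $4^{-n}$ when one generator is added. By the Poincar\'e inequality
on the discrete cube its variance is at most $8^n16^{-n}=2^{-n}$. Since it vanishes
on $S$, it exceeds $\eta>0$ with probability at most $2^{1-n}\eta^{-2}$.

For $E,E'\in M$ put $g_{E,E'}(w)=\rho(E+w,E'+w)$. By (\ref{eq:assume}),
$$|g_{E,E'}(w)-g_{E,E'}(w')|\le2\sqrt{D\mu(w+w')} .$$
Take for $S$ the sets on which $g_{E,E'}$ is at most, respectively at least, its
smallest median. We see that the difference between $g_{E,E'}$ and this median tends
to $0$ in probability as $n\to\infty$. Each $A\in M$ lies in $G_n$ for large $n$, and
then $g_{E,E'}$ and $g_{E+A,E'+A}$ have the same distribution. So their difference
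tends to $0$ in probability.

There are countably many triples $E,E',A$. A diagonal argument therefore gives
$w_i\in M$ such that the metrics $\rho(\cdot+w_i,\cdot+w_i)$ converge pointwise to a
translation invariant limit. The limit satisfies (\ref{eq:assume}), and it is a
boundary metric by Lemma \ref{lem:limit}.
\end{proof}

We now finish the proof of Theorem \ref{thm:endpoint}. Assume that $\rho$ is an
invariant boundary metric with (\ref{eq:assume}), and write
$\rho(E,E')^2=\phi(E+E')$. The Ptolemy inequality for the points
$\emptyset,E,E+E',E'$ reads
\begin{equation}\label{eq:subadd}
\phi(E+E')\le\phi(E)+\phi(E').
\end{equation}
In particular $|\phi(E)-\phi(E')|\le\phi(E+E')$, and (\ref{eq:kernel}) gives
\begin{equation}\label{eq:fibre}
|\phi(E)-\phi(E')|\le Dr_j\qquad\mbox{whenever }\ \pi_{j+1}E=\pi_{j+1}E'.
\end{equation}

For $t\in2^\Z$ let $\psi(t)=\sup\{\phi(E):\mu(E)\le t\}$. Clearly $\psi(t)\le Dt$.
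Minimal lifts under $\pi_j$ with $r_j\ge t$ show that $\psi(t)\ge t$. Cutting a set
into halves gives $\psi(2t)\le2\psi(t)$. Hence $\psi(t)/t$ decreases to a limit
$L\in[1,D]$ as $t\to\infty$.

Let $k$ be large, and abbreviate $r=r_{2k+1}$ and $R=r_{2k+2}$. The symbol $o(\cdot)$
refers to $k\to\infty$. Thus $r_{2k}=o(r)$ and $r=o(R)$. A set $E$ can be cut into at
most $\mu(E)/r_{2k}+1$ pieces of measure at most $r_{2k}$. So (\ref{eq:subadd})
yields
\begin{equation}\label{eq:upper}
\phi(E)\le L\mu(E)+o(r)\qquad\mbox{uniformly for }\ \mu(E)\le r .
\end{equation}
For each $u\in M\times M$ fix a minimal lift $\gamma(u)$ under $\pi_{2k+1}$.

We claim that there is a set $S\in M$ with
\begin{equation}\label{eq:extremal}
\mu(S)=r\qquad\mbox{and}\qquad\phi(\gamma(S,\emptyset))\ge Lr-o(r).
\end{equation}
Choose $E$ with $\mu(E)\le R$ and $\phi(E)\ge LR-1$. Partition $\pi_{2k+2}E$ into
$R/r$ sets $A_i\in M$ of measure at most $r$. The sets $E$ and
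$\sum_i\gamma(A_i,\emptyset)$ have the same image under $\pi_{2k+2}$. By
(\ref{eq:subadd}) and (\ref{eq:fibre}),
$$\sum_i\phi(\gamma(A_i,\emptyset))\ge LR-1-Dr .$$
So one of the sets, say $A$, satisfies $\phi(\gamma(A,\emptyset))\ge Lr-o(r)$. By
(\ref{eq:upper}) we have $\mu(A)\ge r-o(r)$. Choose $S\supset A$ in $M$ with
$\mu(S)=r$. The sets $\gamma(A,\emptyset)$ and
$\gamma(S,\emptyset)+\gamma(S\setminus A,\emptyset)$ have the same image under
$\pi_{2k+1}$. Hence
$$\phi(\gamma(A,\emptyset))\le\phi(\gamma(S,\emptyset))+D\mu(S\setminus A)+Dr_{2k},$$
which proves (\ref{eq:extremal}).

Dilation by $r$, followed by a piecewise dyadic translation of $[0,r)$ onto $S$,
defines a homomorphism $\iota:M_1\to M$ with $\iota[0,1)=S$ and
$\mu(\iota A)=r\mu(A)$. Define
$$f_k:M_1\times M_1\to M,\qquad f_k(A,B)=\gamma(\iota A,\iota B).$$
Since $\mu(\pi_{2k+1}f_k(u))=r\mu(u)\le r$, we have $\|f_k(u)\|\ge r\mu(u)$. Together
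with (\ref{eq:upper}) and (\ref{eq:fibre}) this gives
\begin{gather*}
r\mu(u)\le\phi(f_k(u))\le Lr\mu(u)+o(r),\\
\rho(f_k(u),f_k(u'))^2=\phi(f_k(u+u'))+o(r).
\end{gather*}
Along a subsequence, $\phi(f_k(u))/(Lr)$ converges for every $u$ to a limit
$\phi_\infty(u)$. We have
\begin{equation}\label{eq:limit}
\frac{\mu(u)}L\le\phi_\infty(u)\le\mu(u),\qquad\phi_\infty([0,1),\emptyset)=1,
\end{equation}
where the last equality comes from (\ref{eq:extremal}). By Lemma \ref{lem:limit},
$\phi_\infty(u+u')^{1/2}$ is a boundary metric on $M_1\times M_1$. As in
(\ref{eq:subadd}), $\phi_\infty$ is subadditive. For $A\in M_1$ and
$A'=[0,1)\setminus A$ we get
$$1\le\phi_\infty(A,\emptyset)+\phi_\infty(A',\emptyset)\le\mu(A)+\mu(A')=1 .$$
Thus $\phi_\infty(A,\emptyset)=\mu(A)$ for all $A$. Now Proposition
\ref{pro:collapse} contradicts the lower bound in (\ref{eq:limit}). Together with
Lemma \ref{lem:hilbert} this proves Theorem \ref{thm:endpoint}. \hfill$\Box$

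\section{Examples}\label{sec:examples}

In this section we prove Theorem \ref{thm:main}. If $K_u(X)=-1$, then $\La(X)$ is an
initial interval of $(0,1]$. By Theorem \ref{thm:gap} it is empty or contains
$(0,\frac12)$. This is the first assertion.

All examples come from one construction. Let $(Z_n,d_n)$, $n\in\N$, be finite metric
spaces. Rescale $Z_n$ to have diameter at most $2^{-n}$, and glue all $Z_n$ and the
interval $[0,1]$ together at one point. The result $(Z,d)$ is a compact metric space.
Let $X$ be the space given by (H2). Since $Z$ contains an interval, $d^s$ is not
bi-Lipschitz to a metric for $s>1$. So $K_u(X)=-1$ by (H1). For $0<\la\le1$ we have
the following.
\begin{itemize}
\item[(i)] If the spaces $(Z_n,d_n^\la)$ embed into Hilbert spaces with uniformly
bounded distortion, then $\la\in\La^*(X)$.
\item[(ii)] If $\la\in\La(X)$, then the spaces $(Z_n,d_n^\la)$ embed into boundaries
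of $\CAT(-1)$-spaces with uniformly bounded distortion.
\end{itemize}
Statement (ii) is immediate from (H3). For (i), note that the kernel $|t-t'|^{2\la}$
on $[0,1]$ is Hilbertian. Map the pieces of $Z$ into mutually orthogonal subspaces of
a Hilbert space $H$, with the common point going to $0$. After rescaling each of these
maps we obtain a $\la$-snowflake map $Z\to H$ with bounded image. Now apply (H3) with
$W=U(H)$, and then Lemma \ref{lem:hull}.

Let $d_{\rm Ham}$ be the Hamming metric on $\{0,1\}^N$. By \cite[Theorem 4.1]{FS},
for every $m$ there is an $N$ with the following property. If a map from $\{0,1\}^N$
into a space satisfying the Ptolemy inequality sends all pairs at distance $2$ to
pairs at distance at most $\beta$, then it sends some pair at distance $2m$ to a pair
at distance at most $\sqrt m\,\beta$. Hence for $\theta>\frac12$ the distortion needed
to embed $(\{0,1\}^N,d_{\rm Ham}^\theta)$ into a boundary tends to infinity with $N$.
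For $\theta\le\frac12$ this space embeds isometrically into a Hilbert space.

\smallskip

{\bf The set $(0,a]$, $\frac12\le a\le1$.} Take $Z_n=\{0,1\}^n$ with the metric
$d_{\rm Ham}^{1/(2a)}$. Then (i) applies for $\la\le a$, and (ii) excludes every
$\la>a$.

\smallskip

{\bf The set $(0,a)$, $\frac12<a\le1$.} Choose $a_n\in[\frac12,a)$ with $a_n\to a$.
Let $Z_n$ be a cube with the metric $d_n=d_{\rm Ham}^{1/(2a_n)}$. Take its dimension
so large that every embedding of $(Z_n,d_n^a)$ into a boundary has distortion at
least $n$. By (ii), $a\notin\La(X)$. If $\la<a$, then all but finitely many of the
finite spaces $(Z_n,d_n^\la)$ embed isometrically into a Hilbert space, so (i)
applies.

\smallskip

{\bf The set $(0,\frac12)$.} Let $Z_1\subset Z_2\subset\dots$ be finite sets
exhausting the space $(M,d)$ of Theorem \ref{thm:endpoint}. Then (i) applies for
$\la<\frac12$. If $\frac12$ belonged to $\La(X)$, then by (ii) and Lemma
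\ref{lem:limit} the square root of the metric of $M$ would be bi-Lipschitz to a
boundary metric, contrary to Theorem \ref{thm:endpoint}.

\smallskip

{\bf The empty set.} Let $Z_1\subset Z_2\subset\dots$ be finite sets exhausting a
countable dense subset of $\ell^3$. Suppose $\la\in\La(X)$. By (ii) and Lemma
\ref{lem:limit} this subset has a $\la$-snowflake map into a boundary. By Lemma
\ref{lem:snow} it then has a $\frac\la2$-snowflake map into a $\CAT(0)$-space. This
map extends by continuity to a coarse embedding of $\ell^3$ into a $\CAT(0)$-space,
and no such embedding exists by \cite[Theorems 1 and 3]{EMN}.

\smallskip

In each case $I\subset\La^*(X)\subset\La(X)\subset I$. This completes the proof of
Theorem \ref{thm:main}. \hfill$\Box$

\end{document}
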